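\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vol}{{\rm vol}}

\title{On the largest empty axis-parallel box: simpler proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dumitrescu and Jiang proved that $n$ points in the unit hypercube of $\RR^d$
always leave an empty axis-parallel box of volume $(\frac54-o(1))\frac1n$,
that the order $\frac1n$ is best possible for fixed $d$, and that a largest
empty box can be approximated within a factor $1-\eps$ in
$O((8ed\eps^{-2})^d\, n\log^d n)$ time. We give simpler proofs of the lower
bound and of the algorithmic theorem, both in a stronger form. The lower
bound $\frac{5}{4n+6}$ follows by adding two inequalities, with no case
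analysis. The algorithm only looks for an empty cell in each of a family of
grids; it is deterministic, does no range counting, and uses linear space.
The classical proof of the upper bound is included for completeness.
\end{abstract}

\section{Introduction}

For a set $S$ of $n\ge1$ points in $U_d=[0,1]^d$, $d\ge2$, write $A_d(S)$ for
the largest volume of an empty box, and $A_d(n)$ for the least value of
$A_d(S)$ with $|S|=n$. Here a \emph{box} is a product of $d$ open
subintervals of $[0,1]$, and it is \emph{empty} if it is disjoint from $S$.
The length of an interval $I$ is $|I|$, the $i$th prime is $p_i$, and $\log$
is the binary logarithm.

Dumitrescu and Jiang~\cite{DJ13} obtained two main results on these
quantities. The first is the estimate
\begin{equation}\label{E1}
\max\left\{\frac1{n+1},\ \frac{5}{4(n+5)}\right\}\le A_d(n)<
\frac{2^{d-1}p_1\cdots p_{d-1}}{n}.
\end{equation}
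The second is an algorithm that finds an empty box of volume at least
$(1-\eps)A_d(S)$ in time
\begin{equation}\label{E2}
O\left(\left(\frac{8ed}{\eps^2}\right)^d n\log^d n\right).
\end{equation}

Their lower bound rests on the value $A_2(4)=\frac14$, which they obtain by
first determining $A_2(2)$ and then inspecting twelve types of four-point
configurations. Lower bounds that grow with $d$ were found by Aistleitner,
Hinrichs and Rudolf~\cite{AHR17} and by Bukh and Chao~\cite{BC22}. The latter
average a logarithmic weight over the translates of a small cube, and then
shave the faces of a light translate. This gives
$A_d(n)\ge(\frac{2d}{e}-o(1))\frac1n$, and a refinement gives the constant
$1.50476$ in the plane. The upper bound in~\eqref{E1} goes back to Rote and
Tichy~\cite{RT96}. Longer arguments reduce its constant to
$O(d^2\log d)$~\cite{BC22} and to $O(d\log d)$~\cite{W26}, and asymptotically
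to $1.8944\ldots$ in the plane~\cite{KW21}.

A largest empty box can be computed exactly in near-linear time in the
plane~\cite{AS87,C21}, and in about $n^{(5d+2)/6}$ time for fixed
$d\ge4$~\cite{C21}. For the approximation bound~\eqref{E2}, the only proof
known to us is the original one, which takes eight lemmas. It rounds the side
lengths of an optimal box, and slides each rounded shape over a much finer
grid. The placements overlap, so the points in each are counted by
$d$-dimensional prefix sums and inclusion--exclusion, and $\eps$ is randomly
perturbed to keep the points off the grid hyperplanes.

We keep the idea of rounding, but group the placements of a shape into
tilings. Within a tiling the boxes are disjoint. Hence there are only $O(n)$
of them, each point spoils at most one, and a single pass over $S$ tests them
all. This observation replaces the last five of the eight lemmas, as well as
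the perturbation.

\paragraph{Summary of results.}
\begin{description}
\item[(I)] In Section~\ref{sec:bounds} we prove that
$A_d(n)\ge\frac5{4n+6}$. This implies both lower bounds in~\eqref{E1} for
every $n\ge1$. The proof compares the gaps in two coordinates and has no
parameter to choose. We also prove the upper bound in~\eqref{E1}. There the
known argument is already short, and we claim nothing new.

\item[(II)] In Section~\ref{sec:approx} we give a deterministic
$(1-\eps)$-approximation algorithm that meets the time bound~\eqref{E2} with
$O(n+d)$ working space. A small variation lowers the exponent $d$ to $d-1$.

\item[(III)] In Appendix~\ref{sec:plane}, which is not needed for (I) or
(II), another short argument raises the planar constant $1.50476$
of~\cite{BC22} to $2/\ln3=1.8204\ldots$.
\end{description}

\section{Bounds for empty rectangles and boxes}\label{sec:bounds}

\paragraph{The lower bound.}
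Consider the vertical strip between the left and right neighbors of a point.
Its width is about $2/n$ on average; on the torus, such strips give Ullrich's
bound $2/n$~\cite{U18}. In the square the point cuts its strip into two empty
rectangles. The larger one is well over half of the strip when the point is
near the top or the bottom, and many points must be there.

\begin{theorem}\label{T1}
For all $d\ge2$ and $n\ge1$, we have $A_d(n)\ge\dfrac{5}{4n+6}$.
\end{theorem}

\begin{proof}
Let $A=A_d(S)$. Project $S$ onto the first two coordinates, obtaining points
$(x_i,y_i)$, $1\le i\le n$, numbered so that
$0=x_0\le x_1\le\dots\le x_n\le x_{n+1}=1$. An empty rectangle lifts to an
empty box, so its area is at most $A$. In particular, the $x_i$ cut $[0,1]$
into gaps of length at most $A$, and so do the $y_i$.

Put $f(y)=|2y-1|$. The strip $x_{i-1}<x<x_{i+1}$ contains no point except
possibly the $i$th, so it contains an empty rectangle of full width and of
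height $\max\{y_i,1-y_i\}=(1+f(y_i))/2$. Since $\frac2{1+t}\le2-t$ for
$0\le t\le1$, we get $x_{i+1}-x_{i-1}\le A\,(2-f(y_i))$. Summing over $i$,
$$ 2-2A\ \le\ 2-x_1-(1-x_n)\ \le\ 2nA-A\sum_{i=1}^n f(y_i). $$
As $f$ is convex, its integral is at most the trapezoid sum with nodes $0$,
$1$ and the $y_i$. Each trapezoid has width at most $A$, and $f(0)=f(1)=1$,
so
$$ \frac12\ =\ \int_0^1 f(y)\,dy\ \le\ A+A\sum_{i=1}^n f(y_i). $$
Adding the two inequalities gives $\frac52\le(2n+3)A$.
\end{proof}

\paragraph{The upper bound.}
We follow~\cite{RT96,DJ13} and use the Halton--Hammersley
set~\cite{Hal60,Ham60}. For an integer $k\ge0$ with base-$p$ expansion
$\sum_j c_jp^j$, let $\phi_p(k)=\sum_j c_jp^{-j-1}$. The set is
$$ H_n=\bigl\{\bigl(k/n,\ \phi_{p_1}(k),\dots,\phi_{p_{d-1}}(k)\bigr):
0\le k<n\bigr\}. $$

\begin{theorem}\label{T2}
For all $d\ge2$ and $n\ge1$, we have
$A_d(H_n)<2^{d-1}p_1\cdots p_{d-1}/n$. In particular, $A_2(n)<4/n$.
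\end{theorem}

\begin{proof}
Let $B=I_0\times\dots\times I_{d-1}$ be empty. For $i\ge1$, let $Q_i$ be the
power of $p_i$ with $2\le Q_i|I_i|<2p_i$. Then $I_i$ contains an interval
$[t/Q_i,(t+1)/Q_i)$ with $t\in\ZZ$. Asking that $\phi_{p_i}(k)$ lie in this
interval prescribes the last $\log_{p_i}Q_i$ digits of $k$, that is, its
residue modulo $Q_i$. By the Chinese remainder theorem, any
$Q=Q_1\cdots Q_{d-1}$ consecutive nonnegative integers include a $k$ with
$\phi_{p_i}(k)\in I_i$ for all $i\ge1$. Since $B$ is empty, the interval
$nI_0\subseteq(0,n)$ contains fewer than $Q$ integers. Thus $|I_0|\le Q/n$,
and $\vol(B)\le\frac1n\prod_{i\ge1}Q_i|I_i|<\frac1n\prod_{i\ge1}2p_i$.
\end{proof}

\section{A $(1-\eps)$-approximation algorithm that looks for empty
cells}\label{sec:approx}

As in~\cite{DJ13}, arithmetic operations on reals and the floor function take
unit time. All constants hidden by $O(\cdot)$ in this section are absolute.

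\begin{theorem}\label{T3}
Let $S$ be a set of $n$ points in an axis-parallel box $R\subset\RR^d$, and
let $0<\eps<1$. An empty box in $R$ with at least $1-\eps$ times the maximum
volume can be found deterministically, with $O(n+d)$ working space, in time
$$ O\left(dn\left(\frac{4ed}{\eps^2}\,\log(3n+3)\right)^{d}\right). $$
For $n\ge12$ this is within the bound~\eqref{E2}.\footnote{The assumption
$n\ge12$ is also made in~\cite{DJ13}, and it costs nothing. For $2\le n<12$,
try all $(2d)^n$ ways of assigning to each point a face of the box that is to
cut it off. This solves the problem exactly in $d^{O(1)}$ time, again
within~\eqref{E2}.}
\end{theorem}

Translating and scaling the axes preserves ratios of volumes, so we take
$R=U_d$.

\paragraph{Parameters.}
Let $m=\lfloor 2d/\eps\rfloor$ and $a=1+\frac1m$. Then $m\ge2d$ and
$2\le a^m<3$. Together with Bernoulli's inequality, this gives
\begin{equation}\label{E3}
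a^{-2d}>\frac13\qquad\text{and}\qquad
a^{-2d}=\Bigl(1-\frac1{m+1}\Bigr)^{2d}\ge1-\frac{2d}{m+1}>1-\eps.
\end{equation}

\paragraph{Grids and their cells.}
A \emph{grid} is specified by $d$ widths $w_i\in\{a^{-1},a^{-2},\dots\}$ with
$w_1\cdots w_d\ge\frac1{3n+3}$, and $d$ shifts
$s_i\in\{0,\frac1m,\dots,\frac{m-1}m\}$. Its \emph{cells} are those of the
pairwise disjoint sets
$$ \prod_{i=1}^d\bigl((j_i+s_i)w_i,\ (j_i+s_i+1)w_i\bigr),
\qquad j_1,\dots,j_d\in\ZZ, $$
that are contained in $U_d$.

\paragraph{The algorithm.}
\emph{For each grid, mark the cells that contain a point of $S$. Return the
largest unmarked cell found in any grid.}

\medskip
Trying all shifts of a grid is a standard device, associated with Hochbaum
and Maass~\cite{HM85}. The rounding and the binomial count in the next two
lemmas are adapted from~\cite{DJ13}.

\begin{lemma}\label{L1}
Every box $B$ with $\vol(B)\ge\frac1{n+1}$ contains a cell, of some grid,
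whose volume is at least $(1-\eps)\vol(B)$.
\end{lemma}

\begin{proof}
Write $B=I_1\times\dots\times I_d$, and let $w_i$ be the power of $a$ with
$aw_i\le|I_i|<a^2w_i$; its exponent is negative because $|I_i|\le1$. Then
$w_1\cdots w_d>a^{-2d}\vol(B)$, which by~\eqref{E3} exceeds both
$\frac1{3n+3}$ and $(1-\eps)\vol(B)$. Since $|I_i|\ge w_i+w_i/m$, the
interval $I_i$ contains an open interval of length $w_i$ that starts at a
multiple of $w_i/m$. Every such multiple has the form $(j_i+s_i)w_i$, so the
product of these $d$ intervals is a cell.
\end{proof}

\begin{lemma}\label{L2}
There are at most $\bigl(4ed\eps^{-2}\log(3n+3)\bigr)^d$ grids.
\end{lemma}

\begin{proof}
Write $w_i=a^{-k_i}$. Since $a^m\ge2$, the positive integers $k_i$ have sum
at most $K=\lfloor m\log(3n+3)\rfloor$. There are $\binom Kd\le(eK/d)^d$ such
tuples, and $m^d$ choices of shifts. Hence there are at most
$\bigl(em^2\log(3n+3)/d\bigr)^d$ grids, where $m\le2d/\eps$.
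\end{proof}

\paragraph{Completing the proof of Theorem~\ref{T3}.}
By Theorem~\ref{T1}, a largest empty box has volume at least $\frac1{n+1}$.
Any cell inside it stays unmarked, so the algorithm is correct by
Lemma~\ref{L1}.

The cells of one grid are indexed by
$0\le j_i<N_i=\lfloor1/w_i-s_i\rfloor$, so their marks fit in an array of
size $\prod_iN_i\le\prod_i1/w_i\le3n+3$. A point $(x_1,\dots,x_d)$ lies in a
cell exactly when each $t_i=x_i/w_i-s_i$ is a non-integer in $(0,N_i)$, and
then $j_i=\lfloor t_i\rfloor$. Thus clearing, marking and scanning the array
takes $O(dn)$ time. We run through the tuples
$(k_1,\dots,k_d,s_1,\dots,s_d)$ that define grids in lexicographic order, in
$O(d)$ time each, reusing the array and keeping only the best cell. The space
bound follows, and Lemma~\ref{L2} gives the time bound.

For $n\ge12$ we have $3n+3\le n^{3/2}$, so the time is
$O\bigl(d\,(6ed\eps^{-2})^d\,n\log^dn\bigr)$. This is within~\eqref{E2}
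because $d\,6^d\le2\cdot8^d$. \qed

\medskip
\noindent{\bf Remark.} The last coordinate need not be rounded.
Lemmas~\ref{L1} and~\ref{L2} hold in every dimension, including dimension
one, and the base of a largest empty box has $(d-1)$-volume at least
$\frac1{n+1}$. Sort $S$ once by the last coordinate. For each grid in
$U_{d-1}$, distribute the points in this order among the columns
$C\times[0,1]$ over the cells $C$. The longest gap in a column, counting the
two end gaps, gives the tallest empty box with base $C$. By Lemma~\ref{L1},
the best of these boxes is a $(1-\eps)$-approximation. Each grid still costs
$O(dn)$, so the total time, sorting included, is
$O\bigl(dn\,(4ed\eps^{-2}\log(3n+3))^{d-1}\bigr)$.

\appendix

\section{A sharper lower bound for empty rectangles in the
plane}\label{sec:plane}

Theorem~\ref{T1} uses strips that hold one point. Here we use strips that
hold many, and extend each horizontal gap sideways until it meets a point.
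Averaging a weight over the translates of a window is an idea of Bukh and
Chao~\cite{BC22}; our window and weight are different.

\begin{theorem}\label{T4}
For $n>36$,
$$ A_2(n)\ge\frac{2\,(1-6/\sqrt n)}{n\ln3+\sqrt n/3}
=\left(\frac2{\ln3}-o(1)\right)\frac1n. $$
\end{theorem}

\begin{proof}
Let $S$ consist of the points $(x_i,y_i)$, and put $A=A_2(S)$ and
$\rho=1/\sqrt n$. Fix $c\in[3\rho,1-3\rho]$, and suppose that $k$ points
satisfy $|x_i-c|<\rho$. The horizontal lines through them cut the window
$(c-3\rho,c+3\rho)\times(0,1)$ into at most $k+1$ open bands, of total
height $1$.

In a band of height $h$, let $u$ and $v$ be the distances from the line $x=c$
to the nearest points of $S$ in the band on its left and on its right; use
the value $3\rho$ when there is no such point. Then $u,v\in[\rho,3\rho]$, and
the part of the band with $c-u<x<c+v$ is empty. Therefore
$$ \frac{4h}{A}\le\frac4{u+v}\le\frac1u+\frac1v
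=\frac2{3\rho}+\Bigl(\frac1u-\frac1{3\rho}\Bigr)
+\Bigl(\frac1v-\frac1{3\rho}\Bigr). $$
Each point determines at most one of the distances $u,v$, in at most one band.
Summing over the bands thus gives
$$ \frac4A\le\frac2{3\rho}+\sum_{i=1}^n g(x_i-c),\qquad\text{where}\quad
g(t)=\begin{cases}
\frac2{3\rho} & \text{if } |t|<\rho,\\[2pt]
\frac1{|t|}-\frac1{3\rho} & \text{if } \rho\le|t|<3\rho,\\[2pt]
0 & \text{otherwise.}
\end{cases} $$
The function $g$ is nonnegative, and
$\int_\RR g=2(\frac23+\ln3-\frac23)=2\ln3$. Integrating over
$c\in[3\rho,1-3\rho]$ yields $4(1-6\rho)/A\le\frac2{3\rho}+2n\ln3$, which is
the stated bound.
\end{proof}

\end{document}
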